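\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[hcentering,height=9in,width=6in]{geometry}
\usepackage{hyperref}

\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Scott}[1]{\llbracket{#1}\rrbracket}
\newcommand{\monoto}{\rightarrowtail}
\newenvironment{conditions}
  {\begin{enumerate}\setcounter{enumi}{\value{equation}}}
  {\setcounter{equation}{\value{enumi}}\end{enumerate}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\title{A Term Model for the Logic of Local Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Contextual data agree wherever they overlap and yet cannot be glued together.
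Kishida's ``inchworm logic'' describes the inferences that remain valid for such data.
He proved it sound and complete for no-signalling models in regular categories, under a finiteness condition on the background theory.
We give a direct proof that starts from the rules of the logic and imports no completeness theorem.
It uses Henkin's term model, with witnesses adjoined for sets of formulas instead of single formulas.
The step that interprets the existential quantifier then yields no-signalling as well.
The finiteness condition is never used, and the countermodels lie in the category of sets.
\end{abstract}

\maketitle

\section{Introduction}

Measurements on a quantum system can produce data that agree on all overlaps but come from no single assignment of values.
This phenomenon, \emph{contextuality}, is described in \cite{AB11,ABKLM15} by a presheaf of local assignments.
Agreement on overlaps, called \emph{no-signalling}, then says that the restriction maps of the presheaf are onto.

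Kishida \cite{kis16} introduced a logic for such presheaves.
One reasons in an ordinary theory, but each step must stay inside one context.
His main theorem \cite[Theorem 25]{kis16} says that this \emph{inchworm logic} is sound and complete for no-signalling models in regular categories, if the theory is regular and meets a finiteness condition.
His proof forms the largest presheaf that fits a description (Fact 21), shows that saturated descriptions give no-signalling presheaves (Fact 22), and identifies a ``no-signalling interior'' (Theorem 23).
It then transfers completeness from a conservative model (Lemma 24), which is imported from the theory of classifying categories \cite[Proposition 6.4]{but98}.
For theories that fail the finiteness condition, he changes the semantics, replacing subobjects by filters of subobjects.

We replace all of this with one construction.
No-signalling asks that an assignment on a small context have an extension to a larger one.
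This is a request for a witness, and a Henkin term model \cite{hen49} is built to meet such requests.
The witness must now satisfy a whole set of formulas, but a witness for a set is adjoined in the same way as one for a single formula.
In the resulting model, the assignments that satisfy the inchworm consequences of the premises already form the required presheaf.
We obtain Kishida's theorem for every regular theory, with countermodels in $\Sets$ and with the original semantics.

Section~\ref{sec:logic} recalls the logic and its models.
Section~\ref{sec:term} states the term-model lemma and the theorem, and explains what happens when an interpretation is prescribed in advance.
All proofs are given in full in Appendix~\ref{sec:proofs}.

\section{Contextual Logics and Their Models}\label{sec:logic}

The definitions in this section are those of \cite{kis16}, to whose arXiv version our numbered citations refer.

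\subsection{Global and Local Inference}

Fix a theory $\TT$ in many-sorted regular logic, whose formulas are built from atomic ones, including equations, by $\top$, $\wedge$ and $\exists$ (see \cite[D1.1--D1.3]{joh02}).
We identify formulas that differ only in bound variables, and take fresh variables whenever we need them.

For any set $Y$ of typed variables, let $\Phi_Y$ be the set of formulas whose free variables lie in $Y$.
Write $\Sigma \vdash_Y \psi$ if $\TT$ derives $\psi$ from finitely many members of $\Sigma$ in some finite context contained in $Y$.
The subscript matters only because types may be empty.
For finite $Z$, let $\exists_Z$ quantify all the variables in $Z$.
The rule of $\exists$-elimination reads:
\begin{conditions}
\item\label{elim}
Let $Z$ be disjoint from $Y$, and let $\Sigma \cup \{\chi\} \subseteq \Phi_Y$.
If $\Sigma \vdash_Y \exists_Z \psi$ and $\Sigma, \psi \vdash_{Y \cup Z} \chi$, then $\Sigma \vdash_Y \chi$.
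\end{conditions}
We also quantify a set $P$ of formulas, by putting
\[
\exists_Z P = \{\, \exists_Z \textstyle\bigwedge P' \mid P' \subseteq P \text{ is finite} \,\}.
\]

Now fix a simplicial complex $\C$ of \emph{contexts}, i.e.\ a nonempty family of finite sets of variables that is closed under subsets.
Put $\Phi_\C = \bigcup_{U \in \C} \Phi_U$, and $\Gamma_U = \Gamma \cap \Phi_U$ for $\Gamma \subseteq \Phi_\C$.

\begin{definition}
\emph{Inchworm entailment} $\vdash_\C$ is the least relation between subsets and members of $\Phi_\C$ that obeys two rules:
\begin{conditions}
\item\label{local}
If $U \in \C$, $\varphi \in \Phi_U$ and $\Gamma_U \vdash_U \varphi$, then $\Gamma \vdash_\C \varphi$.
\item\label{cut}
From $\Gamma \vdash_\C \varphi$ and $\Delta, \varphi \vdash_\C \psi$, infer $\Gamma, \Delta \vdash_\C \psi$.
\end{conditions}
Put $\Gamma^* = \{\, \varphi \mid \Gamma \vdash_\C \varphi \,\}$ and $\Gamma^*_U = \Gamma^* \cap \Phi_U$.
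\end{definition}

The completeness proof needs only the following about $\vdash_\C$.

\begin{fact}\label{closure}
We have $\Gamma \subseteq \Gamma^*$.
For $U \in \C$ and $\varphi \in \Phi_U$, if $\Gamma^*_U \vdash_U \varphi$ then $\varphi \in \Gamma^*$.
For $U \subseteq V \in \C$,
\begin{equation}\label{inclusions}
\Gamma^*_U \subseteq \Gamma^*_V
\qquad\text{and}\qquad
\exists_{V \setminus U}\, \Gamma^*_V \subseteq \Gamma^*_U .
\end{equation}
\end{fact}

\subsection{No-Signalling Models}

A model $M$ of $\TT$ in a regular category gives each finite set $U$ of variables an object $M_U$, the product of the interpretations of their types.
It gives each $\varphi \in \Phi_U$ a subobject $\Scott{\varphi}_U \monoto M_U$, and $\psi \vdash_U \varphi$ implies $\Scott{\psi}_U \leqslant \Scott{\varphi}_U$.
Conjunction is interpreted by intersection.
For $U \subseteq V$, write $p : M_V \to M_U$ for the projection.
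Direct image $\exists_p$ is left adjoint to pullback $p^{-1}$, and
\[
\Scott{\varphi}_V = p^{-1} \Scott{\varphi}_U \quad (\varphi \in \Phi_U),
\qquad
\Scott{\exists_{V \setminus U} \psi}_U = \exists_p \Scott{\psi}_V \quad (\psi \in \Phi_V).
\]
In $\Sets$, the elements of $M_U$ are assignments $s$ of values to $U$, and we write $s \vDash \varphi$ for $s \in \Scott{\varphi}_U$.

\begin{definition}
A \emph{no-signalling model} in $M$ is a family $A = (A_U \monoto M_U)_{U \in \C}$ such that, for all $U \subseteq V \in \C$, the projection restricts to a regular epi $A_V \to A_U$.
In other words, $\exists_p A_V = A_U$.
We write $A \vDash \varphi$ if $A_U \leqslant \Scott{\varphi}_U$ for all $U \in \C$ with $\varphi \in \Phi_U$, and call $A$ a model of $\Gamma$ if this holds for all $\varphi \in \Gamma$.
\end{definition}

\section{Contextual Semantics in a Term Model}\label{sec:term}

We first state a lemma about ordinary regular logic, in which $\C$ plays no part.
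Completeness follows by applying it once.

\subsection{Witnesses for Sets of Formulas}

In a term model, every provable formula $\exists_Z \psi$ has a witness.
We ask in addition that a set $P$ have a common witness whenever all of $\exists_Z P$ is provable.
Adjoining it proves nothing new about the old variables, since a derivation uses only finitely many members of $P$, and \eqref{elim} discharges these.

\begin{lemma}\label{term}
Let $W$ be a finite set of variables and $\Sigma_0 \subseteq \Phi_W$.
There are a model $M$ of $\TT$ in $\Sets$ and an assignment $a \in M_W$ with the following properties.
\begin{itemize}
\item[(a)]
For $\psi \in \Phi_W$, we have $a \vDash \psi$ iff $\Sigma_0 \vdash_W \psi$.
\item[(b)]
Let $U \subseteq V$ be finite and $P \subseteq \Phi_V$.
Every $s \in M_U$ that satisfies $\exists_{V \setminus U} P$ extends to some $t \in M_V$ that satisfies $P$.
\end{itemize}
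\end{lemma}

The ingredients of this lemma are classical.
The term model is Henkin's \cite{hen49}.
Adjoining witnesses conservatively, in $\omega$ rounds, is the idea of the chase; see \cite{FL19} for its use with regular theories.
Property (b) is $\omega$-saturation \cite{hod93} restricted to regular formulas.
We obtain (a) and (b) from one construction, so we need no existence theorem for saturated models.

\subsection{From Witnesses to No-Signalling}

In such a model $M$, put
\begin{equation}\label{model}
A_U = \{\, s \in M_U \mid s \vDash \Gamma^*_U \,\} \qquad (U \in \C).
\end{equation}
The first inclusion in \eqref{inclusions} makes $A$ a presheaf, and the second, together with (b), makes it no-signalling.
Property (a) supplies an element of $A_W$ that satisfies only what is derivable.
This gives the main result.

\begin{theorem}\label{main}
Let $\TT$ be any regular theory, and let $\Gamma \subseteq \Phi_\C$ and $\varphi \in \Phi_\C$.
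The following are equivalent.
\begin{itemize}
\item[(i)]
$\Gamma \vdash_\C \varphi$.
\item[(ii)]
$A \vDash \varphi$ whenever $A$ is a no-signalling model of $\Gamma$ in a model of $\TT$ in any regular category.
\item[(iii)]
$A \vDash \varphi$ whenever $A$ is a no-signalling model of $\Gamma$ in a model of $\TT$ in $\Sets$.
\end{itemize}
\end{theorem}

Kishida's Theorem 25 is the equivalence of (i) and (ii) under an extra hypothesis, his condition (13):
\begin{conditions}
\item\label{finite}
For $U \in \C$, every subset of $\Phi_U$ is entailed by finitely many of its members.
\end{conditions}
His example of a theory failing \eqref{finite} shows how the extra witnesses help.

\begin{example}
As in \cite[Example 26]{kis16}, let the maximal contexts be the four pairs $\{a_i, b_j\}$ with $i, j \in \{1, 2\}$, and let $\Gamma$ consist of
\[
a_1 = b_2, \qquad b_1 = a_1, \qquad a_2 = b_1, \qquad b_2 = a_2 + 1, \qquad b_2 > 0.
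\]
Going round the square repeatedly derives $x > n$ for each of the four variables $x$ and each integer $n$.
So in $\ZZ$ the only no-signalling model of $\Gamma$ is empty.
In a proper elementary extension of $\ZZ$, however, let $H$ be the set of elements above every integer.
Each of the four equations defines a bijection of $H$.
Hence the sets $\{\, s \in H^U \mid s \vDash \Gamma_U \,\}$ form a nonempty no-signalling model of $\Gamma$.
\end{example}

\subsection{Prescribed Interpretations}

Kishida also has two lemmas in which $M$ is given in advance, and in which the logic may have further connectives and rules.
Theorem~\ref{main} does not depend on them.
We include them because both can be read off \eqref{inclusions} as well; the proofs are condensed forms of his.

Call $M$ \emph{conservative} if $\Scott{\psi}_U \leqslant \Scott{\varphi}_U$ implies $\psi \vdash_U \varphi$ for $U \in \C$.
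A \emph{filter model} $G$ in $M$ assigns to each $U \in \C$ a filter $G_U$ of subobjects of $M_U$, such that $S \in G_U$ iff $p^{-1} S \in G_V$ whenever $U \subseteq V \in \C$.%
\footnote{Definition 27 of \cite{kis16} also describes $G_U$ as $\{\, \exists_p S \mid S \in G_V \,\}$.
This follows from the stated condition when $\exists_p \circ p^{-1}$ is the identity, as is assumed in Subsection 3.3 there.}
Here $G \vDash \varphi$ means that $\Scott{\varphi}_U \in G_U$ for all $U \in \C$ with $\varphi \in \Phi_U$.

\begin{fact}[{\cite[Lemmas 24 and 30]{kis16}}]\label{transfer}
Let $M$ be a conservative model of $\TT$.
Then $\Gamma \vdash_\C \varphi$ iff every filter model of $\Gamma$ in $M$ satisfies $\varphi$.
If \eqref{finite} holds, the same is true of no-signalling models.
\end{fact}

\section{Conclusion}

Inchworm logic is complete for set-valued no-signalling models over every regular theory.
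The finiteness condition and the filters of \cite{kis16} have a role only when the interpretation is fixed beforehand.

The argument has precedents.
The set $\Gamma^*$ and the inclusions \eqref{inclusions} appear in Kishida's treatment of filter models \cite[proof of Fact 29]{kis16}, and our soundness proof is his observations (11) and (12) combined.
Using $\omega$-saturation to obtain an extension property is familiar from modal and guarded logics \cite{ABN98}, and saturated structures serve infinite-domain constraint satisfaction in \cite{BHM12}.
What we add is that Henkin witnesses make \eqref{model} a countermodel as it stands.

Our countermodels may be infinite.
Requiring finite ones can change a logic of local inference: Barlag et al.\ \cite{BHKPV25} give a rule for functional dependencies that is sound for finite locally consistent families and unsound for infinite ones.
It would be interesting to know for which $\TT$ and $\C$ finite countermodels suffice.

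\appendix

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Fact~\ref{closure}]
Rule \eqref{local} gives $\Gamma \subseteq \Gamma^*$.
Suppose $\psi_1, \ldots, \psi_k \vdash_U \varphi$ with each $\psi_i \in \Gamma^*_U$.
Then $\Gamma, \psi_1, \ldots, \psi_k \vdash_\C \varphi$ by \eqref{local}, and $k$ uses of \eqref{cut} give $\Gamma \vdash_\C \varphi$.
The first inclusion in \eqref{inclusions} is trivial.
For the second, each member of $\exists_{V \setminus U}\, \Gamma^*_V$ follows from $\Gamma^*_V$ in context $V$, so it lies in $\Gamma^*$; and its free variables lie in $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{term}]
Starting from $Y_0 = W$ and $\Sigma_0$, we define sets $Y_n$ of variables and $\Sigma_n \subseteq \Phi_{Y_n}$.
A \emph{request} at stage $n$ is a pair $(Z, P)$, with $Z$ finite and disjoint from $Y_n$ and with $P \subseteq \Phi_{Y_n \cup Z}$, such that $\Sigma_n \vdash_{Y_n} \xi$ for all $\xi \in \exists_Z P$.
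Up to renaming of $Z$, the requests form a set.
Take one copy of each, with the sets $Z$ pairwise disjoint.
Add all these $Z$ to $Y_n$ to get $Y_{n+1}$, and all these $P$ to $\Sigma_n$ to get $\Sigma_{n+1}$.
Put $Y = \bigcup_n Y_n$ and $\Sigma = \bigcup_n \Sigma_n$.

\emph{The extension is conservative:}
\begin{equation}\label{conservative}
\Sigma \vdash_Y \chi \quad\text{iff}\quad \Sigma_n \vdash_{Y_n} \chi
\qquad (\chi \in \Phi_{Y_n}).
\end{equation}
As derivations are finite, it suffices to descend from stage $n+1$ to stage $n$.
A derivation of $\chi$ at stage $n+1$ involves the variables and formulas of only finitely many requests $(Z_i, P_i)$.
So
\[
\Sigma_n, \psi_1, \ldots, \psi_k \vdash_{Y_n \cup Z_1 \cup \cdots \cup Z_k} \chi ,
\]
where $\psi_i$ is a finite, possibly empty, conjunction of members of $P_i$.
The variables in $Z_i$ occur free only in $\psi_i$, and $\Sigma_n \vdash_{Y_n} \exists_{Z_i} \psi_i$.
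Thus \eqref{elim} removes the $\psi_i$ and $Z_i$ one at a time.

\emph{It has witnesses.}
Below, a $U$-tuple $\tau$ assigns to each variable in the finite set $U$ a term over $Y$ of the same type, and $[\tau]$ denotes substitution.
\begin{conditions}
\item\label{witness}
Let $U \subseteq V$ be finite, $P \subseteq \Phi_V$, and $\tau$ a $U$-tuple.
If $\Sigma \vdash_Y \xi[\tau]$ for all $\xi \in \exists_{V \setminus U} P$, then $\tau$ extends to a $V$-tuple $\tau'$ with $P[\tau'] \subseteq \Sigma$.
\end{conditions}
Indeed, we may rename $V \setminus U$ to be disjoint from $Y$.
The finitely many variables in $\tau$ lie in some $Y_n$.
By \eqref{conservative}, $(V \setminus U, P[\tau])$ is a request at stage $n$, and the variables added for it extend $\tau$ as required.

\emph{The model.}
Let $M$ consist of the terms over $Y$, identifying $u$ and $v$ when $\Sigma \vdash_Y u = v$.
Function symbols act by forming terms, and a relation symbol $R$ holds of $u_1, \ldots, u_k$ iff $\Sigma \vdash_Y R(u_1, \ldots, u_k)$.
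The rules of equality make this well defined.
Writing $\bar\tau \in M_U$ for the class of a $U$-tuple $\tau$, we have
\begin{equation}\label{truth}
\bar\tau \vDash \psi \quad\text{iff}\quad \Sigma \vdash_Y \psi[\tau]
\qquad (\psi \in \Phi_U)
\end{equation}
by induction on $\psi$.
The cases of atomic formulas, $\top$ and $\wedge$ are immediate.
For $\psi = \exists z \, \chi$, use the induction hypothesis with $\exists$-introduction for ``only if'', and with \eqref{witness} for ``if'', taking $P = \{\chi\}$.

Derivable sequents are closed under substitution, so \eqref{truth} shows that $M$ is a model of $\TT$.
Let $a$ send each variable in $W$ to its own class.
Then (a) is \eqref{truth} combined with \eqref{conservative} for $n = 0$, and (b) is \eqref{truth} combined with \eqref{witness}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(ii).
Let $A$ be no-signalling.
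For $U \subseteq V \in \C$ and $\psi \in \Phi_U$, the adjunction gives
\[
A_V \leqslant \Scott{\psi}_V = p^{-1} \Scott{\psi}_U
\quad\text{iff}\quad
A_U = \exists_p A_V \leqslant \Scott{\psi}_U .
\]
Taking for $U$ the set of free variables of $\psi$, we see that $A \vDash \psi$ can be checked in any one context containing them.
Now if $A$ is a model of $\Gamma$ and $\psi_1, \ldots, \psi_k \vdash_U \varphi$ with $\psi_i \in \Gamma_U$, then $A_U \leqslant \bigwedge_i \Scott{\psi_i}_U \leqslant \Scott{\varphi}_U$.
So \eqref{local} is sound, and \eqref{cut} plainly preserves soundness.

(ii)$\Rightarrow$(iii) holds because $\Sets$ is regular.

(iii)$\Rightarrow$(i).
Choose $W \in \C$ with $\varphi \in \Phi_W$.
Apply Lemma~\ref{term} to $\Sigma_0 = \Gamma^*_W$, and define $A$ by \eqref{model}.
Let $U \subseteq V \in \C$.
By \eqref{inclusions}, every $t \in A_V$ restricts to an element of $A_U$, and every $s \in A_U$ satisfies $\exists_{V \setminus U}\, \Gamma^*_V$, hence extends to an element of $A_V$ by (b).
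So $A$ is no-signalling, and it is a model of $\Gamma \subseteq \Gamma^*$.
By (a), $a \in A_W$, so (iii) gives $a \vDash \varphi$.
By (a) again, $\Gamma^*_W \vdash_W \varphi$, and Fact~\ref{closure} gives $\Gamma \vdash_\C \varphi$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{transfer}]
The proofs of Fact~\ref{closure} and of (i)$\Rightarrow$(ii) are unaffected by further connectives and rules.
Soundness for filter models is proved in the same way: their defining condition makes $\Scott{\psi}_U \in G_U$ independent of $U$, and filters are closed upward and under finite meets.

For completeness, let $G_U$ consist of the subobjects $S$ with $\Scott{\psi}_U \leqslant S$ for some $\psi \in \Gamma^*_U$.
This is a filter by Fact~\ref{closure}.
Now $\Scott{\psi}_U \leqslant S$ implies $\Scott{\psi}_V \leqslant p^{-1} S$, while $\Scott{\chi}_V \leqslant p^{-1} S$ implies $\Scott{\exists_{V \setminus U} \chi}_U \leqslant S$.
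So $G$ is a filter model of $\Gamma$ by \eqref{inclusions}.
If $G \vDash \varphi$ with $\varphi \in \Phi_W$, conservativity gives $\Gamma^*_W \vdash_W \varphi$, and hence $\Gamma \vdash_\C \varphi$.
Under \eqref{finite}, each $G_U$ has a least element $A_U$.
Then $A_U \leqslant S$ iff $A_V \leqslant p^{-1} S$ iff $\exists_p A_V \leqslant S$, for every $S$.
So $A$ is no-signalling, and it satisfies the same formulas as $G$.
\end{proof}

\end{document}
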